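\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\SA}{\mathrm{SA}}
\newcommand{\EC}{\mathrm{EC}}
\newcommand{\dK}{d_{\mathrm K}}
\newcommand{\one}{\mathbf 1}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{\textit{Step #1.}}\ }

\title{Three Berry--Esseen bounds for the unbounded excursion component
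of a Gaussian field at every supercritical level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the volume, surface area and Euler characteristic, in $\Lambda_n=[-n,n]^d$, of the
unbounded excursion component of a smooth Gaussian field whose kernel is $O(|x|^{-\beta})$.
The existing central limit theorems for these functionals assume that the diameter of a bounded
component has a superpolynomial tail. For $d\geq3$ this was known only at low levels, even for the
Bargmann--Fock field. We prove it at every supercritical level, and we obtain nondegenerate
central limit theorems for all three functionals whenever $\beta>d$.

We also prove Berry--Esseen bounds of order $|\Lambda_n|^{-1/2}$. For the volume they hold for every
$\beta>d$, where Cheng, Liu, Shao and Xu required $\beta>6d$. For infinitely smooth fields they hold
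for the surface area and the Euler characteristic for every $\beta>d$, in place of $\beta>18d$ and
$\beta>6d$. The proofs split off a rapidly decorrelating part of the field. This part is used both to
perform local surgery and to smooth the dependence on the remaining part.
\end{abstract}

\section{Introduction}
\subsection{Background}
The excursion sets $\{f\geq\ell\}$ of a smooth stationary Gaussian field $f$ on $\R^d$, $d\geq 2$, form a
continuum percolation model. Under standard hypotheses there is a critical level $\ell_c$, and for
$\ell<\ell_c$ there is exactly one unbounded component $\{f\geq\ell\}_\infty$; see
\cite{MV,Riv,Sev22,Sev24}. In the plane $\ell_c=0$. For $d\geq3$ and quickly decaying correlations,
$\ell_c>0$ by \cite{DRRV}.

Severo \cite{Sev22} showed that at each supercritical level the excursion set percolates in a thick slab.
For Bernoulli percolation, slab percolation \cite{GM} implies that large finite clusters are very
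unlikely \cite{CCN}. The supercritical phase is also well understood for the discrete Gaussian free field
\cite{DGRS} and for Voronoi percolation \cite{DS}. For smooth fields the usual arguments are obstructed by the
lack of finite energy, as explained in \cite{Sev22}: an analytic field cannot be changed in one
place without being changed everywhere. In particular, the estimate
\begin{equation}\label{eq:trunc}
\PP\bigl(\text{a bounded component of $\{f\geq\ell\}$ of diameter $>n$ meets }\Lambda_1\bigr)
\leq C_an^{-a}\quad\text{for all }a>0
\end{equation}
was proved for $\ell<-\ell_c$ in \cite[Proposition~1.2]{McA}. To our knowledge it has remained open on the full
supercritical range when $d\geq3$.

\subsection{Limit theorems for the unbounded component}
Write $f=q*W$, where $W$ is white noise and $q(x)=O(|x|^{-\beta})$. McAuley \cite{McA} proved laws of
large numbers for the volume, surface area and Euler characteristic of
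$\{f\geq\ell\}_\infty$ in $\Lambda_n=[-n,n]^d$. Developing the martingale method of \cite{BMM}, he also proved central limit theorems
when $\beta$ exceeds a threshold that is at least $3d$. In \cite{McAq} he used quasi-association to obtain
the rate $n^{-d/2+d^2/(\beta+d)+\varepsilon}$ for the volume. There the decay exponent $\beta>d$ is imposed on
the covariance.

The closest work to ours is that of Cheng, Liu, Shao and Xu \cite{CLSX}. They proved a general
Berry--Esseen bound in terms of resampling differences, in the tradition of \cite{Cha,LP}, and deduced
the rate $n^{-d(1-1/s)}$, $1<s\leq2$, for all three functionals. They need $\beta>3sd$ for the volume and more
for the other two. They also proved that the limiting variances of the surface area and Euler characteristic are
positive, and that for the Euler characteristic no rate better than $n^{-d/2}$ is possible.

All these central limit theorems take the decay of truncated connections as a hypothesis. This leaves two questions. Do they
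hold at every supercritical level? Does the rate $n^{-d/2}$ need much more than an integrable kernel?

\subsection{Our contributions}
Theorem~\ref{thm:trunc} proves \eqref{eq:trunc} for every $\ell<\ell_c$, $d\geq2$ and $\beta>d$. Thus the hypothesis
can be deleted from the theorems of \cite{McA,CLSX}. Theorems~\ref{thm:vol}--\ref{thm:EC} give the rate
$n^{-d/2}$ under the decay conditions in Table~\ref{tab}, and a polynomial rate for every $\beta>d$.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
Functional & Smoothness & \cite{CLSX}, assuming \eqref{eq:trunc} & This paper, every $\ell<\ell_c$\\
\midrule
Volume & $k\geq4$ & $\beta>6d$ & $\beta>d$\\
Surface area & $k=4$ & $\beta>69d/2$ & $\beta>10d/9$\\
 & $C^\infty$ & $\beta>18d$ & $\beta>d$\\
Euler characteristic & $k=6$ & $\beta>30d$ & $\beta>10d/9$\\
 & $C^\infty$ & $\beta>6d$ & $\beta>d$\\
\bottomrule
\end{tabular}
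\caption{Sufficient conditions for the rate $n^{-d/2}$ in Kolmogorov distance. The parameters $k$ and $\beta$ are
those of Assumption~\ref{ass}.}\label{tab}
\end{table}

Both parts of the paper start from a decomposition $f=f_1+f_2$ into independent fields, where $f_1$ has a
nonnegative Schwartz kernel. To prove \eqref{eq:trunc}, we attach a long component to a long path in a slab by shifting
$f_1$ along a short tube. A pigeonhole argument bounds the number of configurations that lead to the same outcome.
The slab-by-slab scheme goes back to \cite{CCN}. The use of Cameron--Martin shifts in place of finite energy
follows \cite{Sev22}.

For the rates, the difficulty is that the functionals jump. A perturbation of size $a$ changes the topology with
probability about $a$, so the natural bound on its effect in $L^4$ is only $a^{1/4}$. After averaging over $f_1$ the effect is
of order $a$. Moreover, for very smooth fields the joint effect of two perturbations of sizes $a$ and $b$ is nearly $ab$. We therefore apply
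the general bound of \cite{CLSX} twice: once conditionally on $f_2$, and once to the conditional mean.

Section~\ref{sec:main} states the results and Section~\ref{sec:aux} the auxiliary lemmas. The theorems are
proved in Section~\ref{sec:proofs} and the lemmas in Section~\ref{sec:auxproofs}. Section~\ref{sec:var} treats
the variances.

\section{Main results}\label{sec:main}
\subsection{Truncated connections}
Let $d\geq2$ and $f=q*W$, where $q$ is real and even with $\|q\|_{L^2}=1$. Let $K=q*q$ be the covariance.
The following conditions are Assumption~1 of \cite{McA}. They are (M1)--(M4) of \cite{CLSX}, whose further
condition (M5) is \eqref{eq:trunc}.

\begin{assumption}\label{ass}
For some integer $k\geq4$, some $\epsilon_0>0$ and some $\beta>d$:
\begin{enumerate}[label=(M\arabic*),nosep]
\item $K\in C^{2k+\epsilon_0}$;
\item $q\in C^3$, and its derivatives of order at most $3$ are in $L^2$;
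\item $|\partial^\alpha q(x)|\leq C|x|^{-\beta}$ for $|x|\geq1$ and $|\alpha|\leq2$;
\item $q$ is unchanged by reflections and permutations of the coordinates, $K\geq0$ if $d=2$, and $q\geq0$ if $d\geq3$.
\end{enumerate}
\end{assumption}

Assumption~\ref{ass} is in force throughout, and $\ell<\ell_c$ is fixed. Constants may depend on the field, on $\ell$
and on the exponents chosen, but not on $n$.

\begin{theorem}\label{thm:trunc}
The estimate \eqref{eq:trunc} holds for every $\ell<\ell_c$.
\end{theorem}

The proof is given in Subsection~\ref{ss:trunc}.

\subsection{Berry--Esseen bounds for the three functionals}
For a function $F$, let $\{F\geq\ell\}_\infty$ be the union of the unbounded components of $\{F\geq\ell\}$.
With $\chi$ denoting the Euler characteristic, put
\begin{gather*}
\mu_\Vol(\Lambda_n)=\Vol(\Lambda_n\cap\{f\geq\ell\}_\infty),\qquad
\mu_\SA(\Lambda_n)=\mathcal H^{d-1}(\Lambda_n\cap\partial\{f\geq\ell\}_\infty),\\
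\mu_\EC(\Lambda_n)=\chi(\Lambda_n\cap\{f\geq\ell\}_\infty).
\end{gather*}
Let $Z$ be standard normal, with density $\varphi$ and distribution function $\Phi$, and let $\dK$ be the
Kolmogorov distance. For $\star\in\{\Vol,\SA,\EC\}$ write
\[
\delta_\star(n)=\dK\left(\frac{\mu_\star(\Lambda_n)-\E\mu_\star(\Lambda_n)}{\sqrt{\Var\mu_\star(\Lambda_n)}},Z\right).
\]
The next three theorems hold for all sufficiently large integers $n$.

\begin{theorem}\label{thm:vol}
For every $\beta>d$, we have $\delta_\Vol(n)\leq Cn^{-d/2}$.
\end{theorem}

\begin{theorem}\label{thm:SA}
For every $\beta>d$, there is $c>0$ with $\delta_\SA(n)\leq n^{-c}$. If
\[
\beta>d+\frac d{k^2-k-3},
\]
then $\delta_\SA(n)\leq Cn^{-d/2}$.
\end{theorem}

\begin{theorem}\label{thm:EC}
For every $\beta>d$, there is $c>0$ with $cn^{-d/2}\leq\delta_\EC(n)\leq n^{-c}$. If
\[
\beta>d+\frac d{2k-3},
\]
then $\delta_\EC(n)\leq Cn^{-d(1-1/s)}$ for every $s\in(1,2]$ with $2s<k-1$. If in addition $k\geq6$, then
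$\delta_\EC(n)\asymp n^{-d/2}$.
\end{theorem}

These theorems are proved in Subsection~\ref{ss:BE}. The normalisation is of volume order, by the following
result of Section~\ref{sec:var}.

\begin{proposition}\label{prop:var}
For every $\beta>d$ and each $\star$, the ratio $\Var\mu_\star(\Lambda_n)/(2n)^d$ converges to a limit in $(0,\infty)$.
\end{proposition}

\begin{remark}
If $K\in C^\infty$, then $k$ is arbitrary and all three rates are $n^{-d/2}$ for every $\beta>d$. This covers the
Bargmann--Fock field and the kernels $q(x)=c(1+|x|^2)^{-\beta/2}$, $\beta>d$, at all supercritical levels. For the latter
family, $\beta>d$ is exactly the condition that $K$ be integrable.
\end{remark}

\begin{remark}
We do not prove exponential decay in \eqref{eq:trunc}, or lower bounds for $\delta_\Vol$ and $\delta_\SA$. The condition
$2s<k-1$ is the same as in \cite{CLSX}. The extra condition $q\geq0$ used there when $d=2$ is not needed.
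\end{remark}

\section{Auxiliary lemmas}\label{sec:aux}
We write $\br x=1+|x|$, $B_w=w+[0,1]^d$ and $I_n=\{-n,\dots,n-1\}^d$. A quantity is $O(R^{-\infty})$ if it is
$O(R^{-a})$ for every $a$. Lemmas~\ref{lem:stein} and~\ref{lem:known} collect known results. The other lemmas are proved in
Sections~\ref{sec:auxproofs} and~\ref{sec:var}.

\subsection{Known results}
Let $H$ be a function of countably many independent random elements $X_i$. Let $D_iH$ be $H$ minus its value after
$X_i$ is replaced by an independent copy $X_i'$. With the convention $D_iD_i=D_i$, put
\[
\mathcal Q_s(H)=\Bigl\{\sum_j\Bigl(\sum_i\|D_iH\|_{2s}\|D_iD_jH\|_{2s}\Bigr)^s\Bigr\}^{1/s}.
\]

\begin{lemma}[{\cite[Theorem~2.1 with $p=2s$, and Lemma~3.3]{CLSX}}]\label{lem:stein}
Let $1<s\leq2$. If $H\in L^{2s}$ and $\Var H>0$, then
\begin{equation}\label{eq:stein}
\dK\bigl((H-\E H)/\sqrt{\Var H},Z\bigr)\leq C_s\,\mathcal Q_s(H)/\Var H.
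\end{equation}
If $H\in L^s$, then (von Bahr--Esseen)
\begin{equation}\label{eq:vBE}
\|H-\E H\|_s^s\leq C_s\sum_i\|D_iH\|_s^s.
\end{equation}
\end{lemma}

The martingale increments of $H$ are conditional expectations of the $D_iH$. This also gives the standard bound
\begin{equation}\label{eq:cov}
|\Cov(H,H')|\leq\sum_i\|D_iH\|_2\|D_iH'\|_2 .
\end{equation}

\begin{lemma}\label{lem:known}
The following hold for every $\ell<\ell_c$.
\begin{enumerate}[label=(\roman*),nosep]
\item Almost surely $\{f\geq\ell\}$ has exactly one unbounded component \cite{Sev24}, \cite[Theorem~1.1]{McA}.
\item If $d\geq3$, then $\{f\geq\ell\}$ percolates in $\R^2\times[0,M]^{d-2}$ for some $M$ \cite[Theorem~1.2]{Sev22}.
\item If $d=2$, then \eqref{eq:trunc} holds \cite[Proposition~1.2]{McA}.
\item $\mu_\star(\Lambda_n)/(2n)^d$ converges in $L^1$ to a constant $c_\star(\ell)$, with $c_\Vol(\ell)<1$ and
$c_\SA(\ell)>0$. As $\ell\to-\infty$, $(c_\Vol,c_\SA,c_\EC)\to(1,0,0)$ \cite[Theorem~1.3]{McA}.
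\item $c_\EC$ is nonzero at all sufficiently low levels \cite[Lemma~6.6]{CLSX}.
\end{enumerate}
\end{lemma}

None of these statements assumes \eqref{eq:trunc}. We also use an elementary covering bound. Let $\mathbf V$ be a
random map into $\R^{j+1}$ with bounded one-point densities. Suppose that its domain is covered by $A\delta^{-j}$ balls of
radius $\delta$ centred in the domain, where $A\geq1$. A union bound over the centres gives
\begin{equation}\label{eq:net}
\PP\bigl(\inf|\mathbf V|\leq\delta,\ \operatorname{Lip}\mathbf V\leq A\bigr)\leq CA^{j+2}\delta .
\end{equation}

\subsection{Splitting the field}
\begin{lemma}\label{lem:split}
There are an even Schwartz function $h\geq0$ with $h(0)>0$, and a real even function $q_2$ satisfying (M2) and (M3),
such that $K=h*h+q_2*q_2$.
\end{lemma}

We may therefore take
\[
f=f_1+f_2,\qquad f_1=h*W_1,\qquad f_2=q_2*W_2,
\]
with independent white noises $W_1,W_2$. Both fields are $C^k$, and their $C^k$ norms on unit cubes have Gaussian
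tails. Since $\hat h\neq0$ on an open set, any finite family of distinct derivatives $\partial^\alpha f_1(x)$ is a
nondegenerate Gaussian vector. There is also $c_0>0$ such that
\begin{equation}\label{eq:c0}
h*\one_Q\geq c_0\ \text{ on }Q,\qquad\text{for every translate $Q$ of $[0,1]^d$}.
\end{equation}

The operator $D_u$ now resamples the block $X_u=W_2|_{B_u}$, and $D_u'$ resamples $W_1|_{B_u}$. The symbols
$\PP_1,\E_1,\Var_1,\Cov_1$ refer to conditioning on $W_2$ and its resampled blocks. The norms $\|\cdot\|_r$ are unconditional.

\subsection{Connection estimates}
\begin{lemma}\label{lem:slab}
Let $d\geq3$ and $A>0$. For all large $L$ and all $N>L$, with probability at least $1-e^{-AL}$ the set
$\{f\geq\ell\}\cap\{|x_d|\leq L\}$ contains a path from $\Lambda_L$ to $\partial\Lambda_N$.
\end{lemma}

It is essential that $A$ is arbitrary. For $y\in\Z^d$ put
\[
Q_y=y+[-\tfrac12,\tfrac12]^d,\qquad\zeta_y=W_1(Q_y),\qquad U_y=1+|\zeta_y|+\sup_{Q_y}|f| .
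\]

\begin{lemma}\label{lem:cheap}
There is $C_1$ such that, for every integer $L\geq1$, the following has probability at least $1-e^{-L^2}$.
For every choice of $y_j,y_j'\in\Z^d\cap\partial\Lambda_{L+j}$, $1\leq j\leq L$, there are $j$ and a self-avoiding lattice path
$\Gamma\subset\partial\Lambda_{L+j}$ from $y_j$ to $y_j'$ with $\sum_{y\in\Gamma}U_y^2\leq C_1L$.
\end{lemma}

\subsection{Moment estimates}
A \emph{cell} is a point, a closed segment of length at most $\sqrt d$, or a closed face of some $B_w$ of any dimension up to $d$.
Its \emph{strata} are its vertices and the relative interiors of its other faces. A point $x$ of a stratum $S$ is
\emph{critical} for $F$ if the tangential gradient $\nabla_SF(x)$ vanishes; vertices are always critical. For a cell $P$,
let $N_P(F)$ be the number of critical points, and put
\[
\xi_P(F)=\chi(P\cap\{F\geq\ell\}_\infty),\qquad\xi_P=\xi_P(f).
\]

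\begin{lemma}\label{lem:rep}
For each $\star$ there are signed measures $\nu_{n,w}$ on the cells contained in $B_w$, of uniformly bounded total variation,
such that almost surely
\[
\mu_\star(\Lambda_n)=\sum_{w\in I_n}\int\xi_P\,\nu_{n,w}(dP).
\]
Only points occur for $\Vol$, only points and segments for $\SA$, and only faces for $\EC$. If $B_w$ does not meet
$\partial\Lambda_n$, then $\nu_{n,w}$ is the translate by $w$ of a fixed measure $\nu$.
\end{lemma}

From now on, cells are of the type that occurs for the functional under consideration. Set
\[
m_\Vol=\infty,\qquad m_\SA=\frac{k(k-1)}2-1\geq5,\qquad m_\EC=k-1\geq3 .
\]

\begin{lemma}\label{lem:N}
For $r<m_\star$, we have $\sup_P\|N_P(f)\|_r<\infty$. Also, $\E N_P(f+\rho)^2$ is bounded uniformly in $P$ and in deterministic $\rho$ ranging over
a bounded subset of $C^3(\R^d)$.
\end{lemma}

The next lemma contains the main estimates behind the rates.

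\begin{lemma}\label{lem:diff}
Let $2\leq r<m_\star$, $0<\gamma<\beta$ and $0<\theta<1-1/m_\star$. Uniformly in $u,v,w\in\Z^d$ and in cells $P\subset B_0$, $P'\subset B_w$,
\begin{align}
\|D_u'\xi_P\|_r&=O(\br u^{-\infty}),\label{eq:short}\\
\|D_u\E_1\xi_P\|_r&\leq C\br u^{-\gamma},\label{eq:first}\\
\|D_u\Cov_1(\xi_P,\xi_{P'})\|_{r/2}&\leq C\br u^{-\gamma}\br w^{-d-1},\label{eq:covdiff}\\
\|D_uD_v\E_1\xi_P\|_r&\leq C\br u^{-\theta\gamma}\br v^{-\gamma}\qquad(u\neq v,\ |u|\leq|v|).\label{eq:second}
\end{align}
\end{lemma}

\begin{lemma}\label{lem:condvar}
For large $n$, we have $cn^d\leq\E\Var_1\mu_\star(\Lambda_n)\leq Cn^d$.
\end{lemma}

Theorem~\ref{thm:trunc} is used to prove Lemmas~\ref{lem:diff} and~\ref{lem:condvar}. Its own proof uses only
Lemmas~\ref{lem:known}--\ref{lem:cheap}.

\section{Proofs of the main theorems}\label{sec:proofs}
\subsection{Proof of Theorem~\ref{thm:trunc}}\label{ss:trunc}
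\begin{proof}
By Lemma~\ref{lem:known}(iii) we may assume $d\geq3$. Fix $a\geq1$, let $n$ be large, and set
\[
r=\lceil n^{1/(4d)}\rceil,\qquad L=\lfloor\varepsilon\log n\rfloor,\qquad
J=\lceil d\log_2(4n+1)\rceil,\qquad\eta=n^{-a-d}.
\]
The constant $\varepsilon>0$ is chosen in Step~4. For an integer $i\geq0$, let $\mathcal C_i(F)$ be the set of points joined to $0$ by a path in
\[
\{F\geq\ell-i\eta\}\cap\{x_d\leq ir\}.
\]
These sets increase with $i$ and with $F$. Let $\tau(F)\in[0,\infty]$ be the first $i$ for which $\mathcal C_i(F)$ meets $\partial\Lambda_{2n}$.
Let $\mathcal R$ be the event that a path in $\{f\geq\ell\}$ joins $0$ to $\{x_d=n\}$. We will prove a recursion for
\[
p_i=\PP(\mathcal R,\ \tau(f)>i).
\]
Let $\mathcal G$ be the event that the conclusions of Lemma~\ref{lem:slab} (with $N=4n$) and of Lemma~\ref{lem:cheap} hold
after translation by every $x\in\Z^d\cap\Lambda_{2n}$. Since $A$ is arbitrary, $\PP(\mathcal G^c)\leq n^{-a}$ for large $n$, whatever
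the value of $\varepsilon$.

\step1 \emph{Surgery.}
Let $C_2$ be a large constant depending only on $C_1,c_0,\ell$. A \emph{patch at} $x\in\Z^d$ is a family $t=(t_y)_{y\in\Z^d}$ of nonnegative integers
whose support is a self-avoiding lattice path in $x+\Lambda_{2L}$ and whose sum is at most $C_2L$. There are at most
$e^{C_3L}$ patches at $x$, where $C_3=C_3(d,C_2)$. Put $\rho_t=\sum_yt_y\,h*\one_{Q_y}$. Since $h$ is a nonnegative Schwartz
function, for large $n$,
\begin{equation}\label{eq:tail}
\rho_t\geq0\ \text{ everywhere},\qquad\rho_t(z)\leq\eta\ \text{ if }|z-x|_\infty\geq r .
\end{equation}

Suppose that $\mathcal G$ holds, that $x\in\Z^d\cap\Lambda_{2n}$ has $x_d\geq r$, and that $Q_x$ meets $\mathcal C_i(f)$. We claim that some patch at $x$
satisfies
\begin{equation}\label{eq:patch}
\tau(f+\rho_t)\leq i+1,\qquad\sum_y\bigl(\zeta_yt_y+t_y^2/2\bigr)\leq C_2L .
\end{equation}
Lemma~\ref{lem:slab} provides a path $\pi$ in $\{f\geq\ell\}$ from $x+\Lambda_L$ to $x+\partial\Lambda_{4n}$ whose last coordinate stays within
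$L$ of $x_d$. Both $\pi$ and $\mathcal C_i(f)$ meet each shell $x+\partial\Lambda_{L+j}$, $1\leq j\leq L$, because $0\notin x+\Lambda_{2L}$. Apply
Lemma~\ref{lem:cheap} to lattice points nearest to the meeting points. We get a path $\Gamma$ with $\sum_\Gamma U_y^2\leq C_1L$
such that the tube $\bigcup_{y\in\Gamma}Q_y$ meets both $\pi$ and $\mathcal C_i(f)$.

Take $t_y=\lceil(|\ell|+U_y)/c_0\rceil$ on $\Gamma$ and $t_y=0$ elsewhere. As $t_y\leq CU_y$, this is a patch and the second
inequality in \eqref{eq:patch} holds. By \eqref{eq:c0}, $f+\rho_t\geq\ell$ on the tube. The tube and $\pi$ lie below height
$ir+2L+1\leq(i+1)r$, and $\pi$ ends outside the interior of $\Lambda_{2n}$. This proves the first inequality.

\step2 \emph{Choosing where to operate.}
Fix an integer $b$ with $2J+1\leq b\leq n/r$, and let $\Omega=\mathcal G\cap\mathcal R\cap\{\tau(f)>b+2J\}$. For $0\leq j\leq J$ put
\[
\mathcal S_j(f)=\{x\in\Z^d:\ x_d\geq(b-2j)r,\ Q_x\cap\mathcal C_{b+2j}(f)\neq\emptyset\}.
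\]
On $\Omega$ we have $\emptyset\neq\mathcal S_0\subset\dots\subset\mathcal S_J\subset\Lambda_{2n}$. Since $2^J\geq(4n+1)^d$, there is $j<J$ with
$|\mathcal S_{j+1}|\leq2|\mathcal S_j|$. Hence $\Omega$ is covered by the events
\[
\Omega_{j,m}=\Omega\cap\{|\mathcal S_j|\geq2^m,\ |\mathcal S_{j+1}|\leq2^{m+2}\},\qquad0\leq j<J,\quad0\leq m\leq J .
\]
Fix $j,m$ and let $i=b+2j$. For a patch $t$ at $x$, let $E_{x,t}$ be the event that $\Omega_{j,m}$ holds, $x\in\mathcal S_j(f)$, and
\eqref{eq:patch} holds. Let $E_{x,t}'$ be its image under the map that adds $t$ to $(\zeta_y)$ and fixes the part of the noise
independent of $(\zeta_y)$. This map sends $f$ to $f+\rho_t$. Step~1 and the formula for the Gaussian density give
\begin{equation}\label{eq:mvm}
2^m\,\PP(\Omega_{j,m})\leq\sum_{x,t}\PP(E_{x,t})\leq e^{C_2L}\,\E\sum_{x,t}\one_{E_{x,t}'} .
\end{equation}

\step3 \emph{Counting preimages.}
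We show that
\begin{equation}\label{eq:mult}
\sum_{x,t}\one_{E_{x,t}'}\leq e^{C_3L}(2r+1)^d\,2^{m+2}\,\one\{\mathcal R,\ b-2J-1<\tau(f)\leq b+2J\}.
\end{equation}
Fix a configuration, with field $F$, that lies in some $E_{x,t}'$. Call $x$ \emph{eligible} if the configuration lies in $E'_{x,t}$ for some $t$.
For each eligible $x$, choose such a $t$ and let $F_x=F-\rho_t$. The field $F_x$ comes from a configuration in $E_{x,t}$.

The event $\mathcal R$ is increasing, so it holds for $F$. By \eqref{eq:patch}, $\tau(F)\leq i+1\leq b+2J$. Since $x_d\geq(b-2J)r$,
\eqref{eq:tail} gives $\mathcal C_{b-2J-1}(F)\subset\mathcal C_{b-2J}(F_x)$. Thus $\tau(F)>b-2J-1$, which accounts for the indicator.

Fix one path $\pi$ in $\mathcal C_{i+1}(F)$ from $0$ to $\partial\Lambda_{2n}$. Let $x$ be eligible. By \eqref{eq:tail}, the part of $\pi$ up to
its first visit to $x+\Lambda_r$ lies in $\mathcal C_{i+2}(F_x)$. Since $\tau(F_x)>b+2J\geq i+2$, this visit must occur. Let $x^*$ be
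an eligible point whose box is reached last. Then $\mathcal C_{i+2}(F_{x^*})$ meets $x+\Lambda_r$ for \emph{every} eligible $x$.

Each eligible $x$ has $x_d\geq(b-2j)r$, so $x+\Lambda_r$ contains a point of $\mathcal S_{j+1}(F_{x^*})$. This set has at most $2^{m+2}$
points. Hence at most $(2r+1)^d2^{m+2}$ points are eligible, and \eqref{eq:mult} follows.

\step4 \emph{Iteration.}
The factor $2^m$ cancels between \eqref{eq:mvm} and \eqref{eq:mult}. Take $\varepsilon=1/(8C_2+8C_3)$, so that
$4(J+1)^2(2r+1)^de^{(C_2+C_3)L}\leq\sqrt n$ for large $n$. Summing over $j$ and $m$ gives
\[
p_{b+2J}\leq n^{-a}+\sqrt n\,(p_{b-2J-1}-p_{b+2J}),
\quad\text{that is,}\quad
p_{b+2J}-n^{-a}\leq\frac{p_{b-2J-1}-n^{-a}}{1+n^{-1/2}} .
\]
Start from $b=2J+1$ and increase $b$ by $4J+1$ each time. This can be done at least $n^{3/4}$ times, and all indices stay below $n$. Therefore
$p_n\leq2n^{-a}$.

If $\tau(f)\leq n$, then $0$ is joined to $\partial\Lambda_{2n}$ in $\{f\geq\ell-n\eta\}$. Shifting $W_1$ by $c_0^{-1}n\eta\one_{\Lambda_{2n}}$ raises
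$f$ by at least $n\eta$ on $\Lambda_{2n}$. It changes the law by at most $Cn^{1+d/2}\eta\leq Cn^{-a}$ in total variation. So the
probability of this connection at level $\ell-n\eta$ but not at level $\ell$ is at most $Cn^{-a}$.

By symmetry in the $2d$ directions, the probability that $0$ is joined in $\{f\geq\ell\}$ to $\partial\Lambda_n$ but not to $\partial\Lambda_{2n}$
is at most $Cn^{-a}$. Almost surely $\ell$ is a regular value of $f$, so components are path connected. Summing over dyadic scales, and recalling that
$a$ is arbitrary, we get
\begin{equation}\label{eq:point}
\PP(0\text{ lies in a bounded component of $\{f\geq\ell\}$ of diameter}>n)=O(n^{-\infty}).
\end{equation}

\step5 \emph{From a point to a cube.}
Let $\delta=n^{-a-d-2}$. By \eqref{eq:net}, outside an event of probability $Cn^{-a}$ we have $\|f\|_{C^2(\Lambda_2)}\leq n$ and
$|f-\ell|+|\nabla f|\geq\delta$ on $\Lambda_1$. Then the component of any $x\in\Lambda_1\cap\{f\geq\ell\}$ contains a ball of radius
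$c\delta/n$ in $\Lambda_2$. Indeed, if $f(x)\geq\ell+\delta/2$, centre the ball at $x$. Otherwise take the ball that has $x$ on its boundary and
inner normal parallel to $\nabla f(x)$, and use Taylor's formula. Each such ball meets a fixed grid with polynomially many points. A union bound and
\eqref{eq:point} prove \eqref{eq:trunc}.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:vol}--\ref{thm:EC}}\label{ss:BE}
\begin{proof}
Let $1<s\leq2$ with $r:=2s<m_\star$. Let $0\leq\kappa<d$ satisfy $\kappa>2d-(2-1/m_\star)\beta$. We prove that
\begin{equation}\label{eq:general}
\delta_\star(n)\leq Cn^{-d(1-1/s)+\kappa}.
\end{equation}
Write $H=\mu_\star(\Lambda_n)$, $\bar H=\E_1H$, $V=\Var_1H$ and $\bar V=\E V$. By Lemma~\ref{lem:condvar}, $\bar V\asymp n^d$. We have
$H\in L^r$ by Lemmas~\ref{lem:rep} and~\ref{lem:N}, since $|\xi_P|\leq N_P(f)$; see \eqref{eq:morse}. Below, estimates for
cells are integrated against $\nu_{n,w}$ by Minkowski's inequality.

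Choose $\gamma\in(d,\beta)$ and $\theta<1-1/m_\star$ with $(1+\theta)\gamma>2d-\kappa$. Then choose $\gamma_1\in(d-\kappa,\gamma)$ and
$\gamma_2\in(d,\gamma)$ with $\gamma_1+\gamma_2\leq(1+\theta)\gamma$. The weights $\omega_u=\sum_{w\in I_n}\br{u-w}^{-\gamma_2}$ satisfy
\begin{equation}\label{eq:omega}
\sup_u\omega_u\leq C,\qquad\sum_u\omega_u\leq Cn^d .
\end{equation}

\step1 \emph{Conditional normal approximation.}
A second difference is bounded in norm by twice either first difference. So \eqref{eq:short} gives, for every $a$,
\[
\|D_u'H\|_r\leq C\omega_u,\qquad\|D_u'D_v'H\|_r\leq C_a\sum_{w\in I_n}\br{u-w}^{-a}\br{v-w}^{-a}.
\]
Let $\mathcal Q'$ be the quantity $\mathcal Q_s(H)$ for the blocks of $W_1$, computed under $\PP_1$. The inequalities of Minkowski and Cauchy--Schwarz give
\[
\E(\mathcal Q')^s\leq\sum_v\Bigl(\sum_u\|D_u'H\|_r\|D_u'D_v'H\|_r\Bigr)^s\leq C\sum_v\omega_v^s\leq Cn^d .
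\]
By \eqref{eq:covdiff}, $\|D_uV\|_s\leq C\omega_u$. Hence \eqref{eq:vBE} gives $\|V-\bar V\|_s\leq Cn^{d/s}$.

On $\{V\geq\bar V/2\}$, apply \eqref{eq:stein} under $\PP_1$ and then replace the variance $V$ by $\bar V$. This yields
\[
\sup_z\Bigl|\PP_1(H\leq z)-\Phi\Bigl(\frac{z-\bar H}{\sqrt{\bar V}}\Bigr)\Bigr|\leq C\,\frac{\mathcal Q'+|V-\bar V|}{\bar V}.
\]
On $\{V<\bar V/2\}$ the same bound is trivial. Let $(Z_w)$ be independent standard normals, independent of the field. Taking expectations,
\begin{equation}\label{eq:HH}
\dK(H,H^*)\leq Cn^{-d(1-1/s)},\qquad H^*=\bar H+\sqrt{\bar V/|I_n|}\sum_{w\in I_n}Z_w .
\end{equation}

\step2 \emph{The conditional mean.}
By \eqref{eq:first}, $\|D_u\bar H\|_r\leq C\omega_u$. For $1\leq x\leq y$, the number $x^{-\theta\gamma}y^{-\gamma}$ is at most
$x^{-\gamma_1}y^{-\gamma_2}$ and at most $x^{-\gamma_2}y^{-\gamma_1}$. Thus \eqref{eq:second} gives
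\[
\|D_uD_v\bar H\|_r\leq C\sum_{w\in I_n}\br{u-w}^{-\gamma_1}\br{v-w}^{-\gamma_2},\qquad u\neq v .
\]
Splitting the sum at $|u-w|=n$ and using \eqref{eq:omega}, we find $\sum_u\omega_u\br{u-w}^{-\gamma_1}\leq Cn^\kappa$. Therefore
\[
\sum_u\|D_u\bar H\|_r\|D_uD_v\bar H\|_r\leq Cn^\kappa\omega_v,\qquad\mathcal Q_s(\bar H)\leq Cn^{\kappa+d/s}.
\]
The variables $Z_w$ enter $H^*$ linearly with bounded coefficients, so $\mathcal Q_s(H^*)^s\leq\mathcal Q_s(\bar H)^s+Cn^d$. Also $H^*$ has the
same mean and variance as $H$, and this variance is at least $\bar V$. Now \eqref{eq:stein} for $H^*$ and \eqref{eq:HH} prove
\eqref{eq:general}.

\step3 \emph{Choice of exponents.}
We may take $\kappa=0$ when $\beta>d+d/(2m_\star-1)$, which is the condition in each theorem. For the volume and the surface area we may
take $s=2$, since $m_\star>4$.

For general $\beta>d$ and $m_\star<\infty$, we may take $\kappa<d/m_\star$. The supremum of $1-1/s$ over the permitted $s$ is
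$\min\{1/2,1-2/m_\star\}\geq1/m_\star$. So the exponent in \eqref{eq:general} can be made negative.

The lower bound is the lattice effect observed in \cite{CLSX}. The distribution function of $\mu_\EC(\Lambda_n)$ is constant between the two
integers surrounding its mean. By Proposition~\ref{prop:var}, the matching normal distribution function increases by at least
$cn^{-d/2}$ there.
\end{proof}

\section{Proofs of the auxiliary lemmas}\label{sec:auxproofs}
\subsection{Proofs of Lemmas~\ref{lem:split}--\ref{lem:cheap}}
\begin{proof}[Proof of Lemma~\ref{lem:split}]
We follow the classical proof of Wiener's lemma. Let $\mathcal A$ be the class of real, even, continuous functions that are $O(\br x^{-\beta})$. It
is closed under convolution. If $g\in\mathcal A$ and $\|g\|_{L^1}\leq1/2$, then
\[
|g^{*j}(x)|\leq Cj^{\beta+1}2^{-j}\br x^{-\beta},
\]
because one of the $j$ variables in the convolution has modulus at least $|x|/j$. So $\sum_{j\geq1}a_jg^{*j}\in\mathcal A$ for bounded real $a_j$.

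By (M4), $\hat q(0)^2=\int K>0$. Take a real even Schwartz function $\psi$ with $\hat\psi=1$ near $0$. Put
$\psi_\delta(x)=\delta^d\psi(\delta x)$ and $g=\psi_\delta-q*\psi_\delta/\hat q(0)$. Then
\[
\|g\|_{L^1}\leq|\hat q(0)|^{-1}\int|q(y)|\,\|\psi-\psi(\cdot-\delta y)\|_{L^1}\,dy\leq\tfrac12
\]
for small $\delta$. Let $h=ch_0^2$, where $\hat h_0$ is a smooth, even, nonnegative bump with support so small that $\hat\psi_\delta=1$ on the support of
$\hat h$. On that support $\hat g=1-\hat q/\hat q(0)$. Hence $h=q*g_1$, where
\[
g_1=\hat q(0)^{-1}\Bigl(h+h*\sum_{j\geq1}g^{*j}\Bigr)\in\mathcal A .
\]
Choose $c>0$ so small that $\|g_1\|_{L^1}\leq1/2$, and set
\[
q_2=q+q*\sum_{j\geq1}\binom{1/2}j(-1)^jg_1^{*2j}.
\]
Then $\hat q_2^2=\hat q^2(1-\hat g_1^2)=\hat q^2-\hat h^2$. Conditions (M2) and (M3) are preserved by convolution with an element of $\mathcal A$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:slab}]
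We use threshold functions, as in \cite{Riv} and in Muirhead's sprinkled decoupling inequality \cite{Mui}. Fix $\delta>0$ with
$\ell+\delta<\ell_c$. By Lemma~\ref{lem:known}(ii) and ergodicity under horizontal translations, $\{f\geq\ell+\delta\}$ almost surely
percolates in some slab $S=\R^{d-1}\times[0,M]$.

Let $b\geq2M$ be a large constant, and put $S_j=S+jbe_d$ for $1\leq j\leq J:=\lfloor L/(2b)\rfloor$. Let $T_j$ be the supremum of
$\inf_\pi f$ over paths $\pi$ in $S_j\cap\Lambda_N$ from $\Lambda_L$ to $\partial\Lambda_N$. Put $Y_j=\min\{1,(\ell+\delta-T_j)_+/\delta\}$. Then
$\PP(Y_j>0)\to0$ as $L\to\infty$, uniformly in $j$ and $N$. If the required path does not exist, then every $Y_j$ equals $1$.

Let $K_{ij}=\sup\{|K(x-y)|:x\in S_i,\ y\in S_j\}$. We claim that for $\lambda>0$,
\begin{equation}\label{eq:decouple}
\E e^{\lambda\sum_jY_j}\leq\exp\Bigl(\frac{\lambda^2}{2\delta^2}\sum_{i\neq j}K_{ij}\Bigr)\prod_j\E e^{\lambda Y_j}.
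\end{equation}
Each $Y_j$ is a bounded function of $f|_{S_j\cap\Lambda_N}$ that is $\delta^{-1}$-Lipschitz in the supremum norm. By discretising and mollifying, we may
suppose that $Y_j$ is a smooth function of finitely many values of $f$ in $S_j$, with $\|\nabla Y_j\|_{\ell^1}\leq\delta^{-1}$.

Multiply all covariances between different slabs by $t\in[0,1]$, and write $\E_t$ for the resulting Gaussian expectation. With
$F=e^{\lambda\sum Y_j}$, Gaussian interpolation gives
\[
\frac d{dt}\E_tF=\frac{\lambda^2}2\sum_{i\neq j}\ \sum_{x\in S_i,\,y\in S_j}K(x-y)\,\E_t[F\,\partial_xY_i\,\partial_yY_j]
\leq\frac{\lambda^2}{2\delta^2}\sum_{i\neq j}K_{ij}\,\E_tF,
\]
where $x,y$ run over the discretisation points. Integrating in $t$ proves \eqref{eq:decouple}.

Since $K(x)=O(\br x^{-\beta})$, we have $\sum_{i\neq j}K_{ij}\leq CJb^{-\beta}$. Take $\lambda=b^{\beta/2}$. For large $L$ we have
$\E e^{\lambda Y_j}\leq2$, and so
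\[
\PP(Y_1=\dots=Y_J=1)\leq\exp\bigl(-J(b^{\beta/2}-C)\bigr),
\]
with $C$ independent of $b$. As $J\geq L/(4b)$ and $\beta>2$, it remains to choose $b$ large in terms of $A$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cheap}]
For each pair of lattice points on a common shell, fix a self-avoiding lattice path of length at most $CL$ joining them in the shell. There are at
most $e^{CL^2}$ choices of all the endpoints. For each choice, the union $\mathcal U$ of the $L$ disjoint paths has at most $CL^2$ points.

The variable $(\sum_{y\in\mathcal U}U_y^2)^{1/2}$ has mean at most $CL$. It is Lipschitz under $L^2$ shifts of $(W_1,W_2)$ with a constant independent of
$\mathcal U$, because Young's inequality gives
\[
\sum_y\sup_{Q_y}|h*\phi_1+q_2*\phi_2|^2\leq C\bigl(\|\phi_1\|_{L^2}^2+\|\phi_2\|_{L^2}^2\bigr).
\]
By Gaussian concentration, $\PP(\sum_{\mathcal U}U_y^2>C_1L^2)\leq e^{-cC_1L^2}$ for large $C_1$. Take a union bound over the endpoints, and
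select the path with the smallest sum.
\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:rep} and~\ref{lem:N}}
\begin{proof}[Proof of Lemma~\ref{lem:rep}]
The volume in $B_w$ is $\int_{B_w}\xi_{\{x\}}\,dx$.

Almost surely the faces of the cubes carry no surface area. By Crofton's formula, the area in $B_w$ is a constant times the integral, over lines meeting $B_w$, of the
number of points of $\partial\{f\geq\ell\}_\infty$ on the chord $[x,y]$ cut out by $B_w$. The lines meeting $B_w$ have finite invariant measure. Almost every
chord is transversal to the level set, and then this number is $2\xi_{[x,y]}-\xi_{\{x\}}-\xi_{\{y\}}$.

For the Euler characteristic, take the product over the $d$ coordinates of the identity
\[
\one_{[-n,n]}=\sum_{i=-n}^{n-1}\bigl(\one_{[i,i+1]}-\one\{i<n-1\}\one_{\{i+1\}}\bigr).
\]
Then use the almost sure additivity of $\chi(\,\cdot\cap\{f\geq\ell\}_\infty)$ on finite unions of faces
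\cite[Theorem~6.1.1]{AT}, as in \cite{McA,CLSX}.
\end{proof}

We use the Kac--Rice formula \cite[Chapter~6]{AW} together with the following fact. Let $F$ be a centred Gaussian element of $C^3$ of a compact
set. Let $\mathbf V\in\R^j$ be a linear function of $F$, with invertible covariance matrix $\Sigma$ and density $p_{\mathbf V}$. Then for $r\geq2$,
\begin{equation}\label{eq:regress}
\sup_{z\in\R^j}\E\bigl[(1+\|F\|_{C^3})^r\mid\mathbf V=z\bigr]\,p_{\mathbf V}(z)
\leq C_{r,j}(\det\Sigma)^{-1/2}\,\E(1+\|F\|_{C^3})^r .
\end{equation}
To see this, put $\eta=\Sigma^{-1/2}\mathbf V$ and write $F=F^\perp+\sum_i\eta_i\E[\eta_iF]$ with $F^\perp$ independent of $\eta$. Then use that
$|\eta|^re^{-|\eta|^2/2}$ is bounded. Because of the supremum over $z$, the bound also serves for fields with a deterministic mean.

\begin{proof}[Proof of Lemma~\ref{lem:N}]
For a point, $N_P=1$. By \cite[Theorem~1.2]{GS}, the number of critical points in a compact set has a finite $p$th moment for a $C^{p+1}$ Gaussian field
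with nondegenerate $p$-jets. With $p=k-1$, this treats faces.

For segments we use the classical argument based on Rolle's theorem; compare \cite{AW,ADLM}. Let $F$ be the restriction of $f$ to a segment of length $\sqrt d$, and suppose that $F'$ has at
least $N\geq k$ zeros. Cut the segment into $\lfloor N/k\rfloor$ equal intervals. One of them contains $k$ zeros of $F'$, hence a zero of each of
$F',\dots,F^{(k-1)}$. At its left endpoint,
\[
|F^{(i)}|\leq C\|F\|_{C^k}N^{i-k},\qquad1\leq i\leq k-1 .
\]
The vector $(F',\dots,F^{(k-1)})$ has a bounded density, uniformly in the direction of the segment. Treating the event $\|F\|_{C^k}>N^\varepsilon$
separately, we bound the probability by $C_\varepsilon N^{1+k\varepsilon-k(k-1)/2}$. This gives all moments of order less than $m_\SA$.

For the last assertion, let $F=f+\rho$ and let $S$ be a stratum of dimension $j\geq1$. The covariance determinant of
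$(\nabla_SF(x),\nabla_SF(y))$ is at least $c|x-y|^{2j}$, as one sees by passing to the difference quotient. When both gradients vanish, each of the two Hessian
determinants is at most $C\|F\|_{C^3}^j|x-y|$ in modulus. By \eqref{eq:regress}, the Kac--Rice integrand for the second factorial moment is at most
$C|x-y|^{2-j}$, which is integrable.
\end{proof}

\subsection{Localisation}\label{ss:local}
We first recall some Morse theory on a cell $P$; see \cite[Chapter~9]{AT} and \cite{GMac}. A function $F$ is \emph{Morse on} $P$ if, at each critical
point $x\in S$, the Hessian $\nabla_S^2F(x)$ is invertible and $\partial_eF(x)\neq0$ for every edge direction $e$ of $P$ normal to $S$. Each critical
point then has a weight $\iota(x)\in\{0,\pm1\}$, determined by the signature of the Hessian and the signs of these derivatives. Suppose that $z'<z$ are not
critical values, and that $A$ is a union of components of $P\cap\{F\geq z'\}$. Then
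\begin{equation}\label{eq:morse}
\chi(A)=\sum_{x\in A}\iota(x),\qquad\dim H_*(A,A\cap\{F\geq z\})\leq\#\{x\in A:F(x)<z\}.
\end{equation}
Here $x$ runs over critical points, and $H_*$ is total rational homology. By \eqref{eq:net}, the sum of $f_1$ and an independent $C^3$ field is almost surely
Morse on $P$, and $\ell$ is almost surely not one of its critical values.

Let $R$ be large, let $\BB=\{|x|\leq R+1\}$, and let $P\subset\{|x|\leq R/2\}$. For $G\in C^3(\BB)$ define
\[
T_G(x)=\sup_\pi\min_\pi G,\qquad e_G(z)=\chi(P\cap\{T_G\geq z\}),
\]
where $\pi$ runs over paths in $\BB$ from $x$ to $\partial\BB$. The function $T_G$ is continuous, and
$\|T_G-T_{G'}\|_\infty\leq\|G-G'\|_\infty$. Zeros of $\nabla G$ in $\BB$ will be called \emph{free} critical points.

\begin{lemma}\label{lem:det}
Let $G,G'$ be Morse on $P$, with $\|G-G'\|_\infty\leq\delta$. Let $x,x'$ run over their critical points on $P$.
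\begin{enumerate}[label=(\roman*),nosep]
\item If $z$ is none of the values $G(x)$, then $e_G(z)=\sum_x\iota(x)\one\{T_G(x)\geq z\}$.
\item We have $\int|e_G-e_{G'}|\,dz\leq2\delta\,(N_P(G)+N_P(G'))$. Moreover, $e_G(z)=e_{G'}(z)$ if $z$ is at distance more than $2\delta$ from all the
numbers $G(x),T_G(x),G'(x'),T_{G'}(x')$.
\item If $\max_PG<\min_{\partial\BB}G$, then $T_G(x)$ equals $G(x)$ or the value of $G$ at a free critical point.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $A_z=P\cap\{T_G\geq z\}$ is a union of components of $P\cap\{G\geq z\}$. So (i) follows from \eqref{eq:morse}.

For (ii), let $z'<z$ be noncritical and put $A=A_{z'}\cap\{G\geq z\}$. Then $A_z\subset A\subset A_{z'}$, and $A\setminus A_z$ is a union of
components of $P\cap\{G\geq z\}$. Apply \eqref{eq:morse} to the pair $(A_{z'},A)$, and to $A\setminus A_z$ with an upper level above $\max_PG$. The exact sequence of the triple gives
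\[
\dim H_*(A_{z'},A_z)\leq\#\{x:z'\leq T_G(x)<z\}.
\]
Thus the superlevel barcode of $T_G|_P$ has at most $N_P(G)$ bars of positive length, and their finite endpoints are among the $T_G(x)$.

We now use the stability theorem for continuous functions on a compact polyhedron \cite{CEH,CSGO}. It gives a partial matching of the two barcodes in each degree,
in which matched endpoints differ by at most $\delta$ and unmatched bars have length at most $2\delta$. Away from the values $G(x),T_G(x)$, the number $e_G(z)$ is the
alternating count of the bars containing $z$. Both assertions follow. (For this way of comparing Euler curves, see \cite{DG}.)

For (iii), suppose that $z=T_G(x)<G(x)$ is not a free critical value. For small $\varepsilon$, the gradient flow retracts $\{G\geq z-\varepsilon\}$ onto
$\{G\geq z+\varepsilon\}$ and fixes $x$ and $\partial\BB$. Then $T_G(x)\geq z+\varepsilon$, a contradiction.
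\end{proof}

To make the boundary of $\BB$ irrelevant, we add to our fields the $C^3$ function
\[
\Theta(x)=R^2(|x|-R)_+^4 .
\]
If $\|F\|_{C^3(\BB)}\leq R$, then $G=F+\Theta$ satisfies the hypothesis of (iii), has no critical point on $\partial\BB$, and has $C^3$ norm at most $CR^2$.

Next we extract an almost constant Gaussian term from $f_1$. Write the standard normal variable $(4R)^{-d/2}W_1(\Lambda_{2R})$ as
$(Z_1+Z_2)/\sqrt2$, with $Z_1,Z_2$ independent standard normals that are independent of the rest of the noise. Then
\begin{equation}\label{eq:extract}
f_1=\tilde f_1+\sigma Z_1\psi,\qquad\psi=\frac{h*\one_{\Lambda_{2R}}}{\int h},\qquad\sigma=\frac{\int h}{\sqrt2\,(4R)^{d/2}},
\end{equation}
where $\tilde f_1$ is independent of $Z_1$, and $\sup_\BB|\psi-1|=O(R^{-\infty})$. The density of $Z_2/\sqrt2$ is at most $\sqrt2\varphi$. Hence
\begin{equation}\label{eq:dom}
\text{the law of $\tilde f_1$ is at most $\sqrt2$ times the law of $f_1$.}
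\end{equation}
Upper bounds on probabilities and moments therefore pass from $f_1$ to $\tilde f_1$.

In expressions $R^C$, the exponent will depend only on $d$ and $\beta$. Call a random field $F$, which may depend on $R$, \emph{admissible} if it is the sum of $f_1$ or
$\tilde f_1$ (or a copy of one of them) and an independent field, and $\PP(\|F\|_{C^3(\BB)}>R)=O(R^{-\infty})$. Call a function $F$ \emph{$\delta$-regular} if it is Morse on $P$,
$\|F\|_{C^3(\BB)}\leq R$, and no critical value of $F+\Theta$, free or on $P$, is within $3\delta$ of $\ell$.

\begin{lemma}\label{lem:loc}
The following hold uniformly in $P$.
\begin{enumerate}[label=(\roman*),nosep]
\item An admissible field fails to be $\delta$-regular with probability at most $R^C\delta+O(R^{-\infty})$.
\item If $F,F'$ are admissible and $\E\sup_\BB|F-F'|=O(R^{-\infty})$, then $e_{F+\Theta}(\ell)=e_{F'+\Theta}(\ell)$ with probability $1-O(R^{-\infty})$.
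\item With probability $1-O(R^{-\infty})$, we have $P\cap\{f\geq\ell\}_\infty=P\cap\{T_{f+\Theta}\geq\ell\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), put $G=F+\Theta$ and apply \eqref{eq:net} to $(G-\ell,\nabla_SG)$, where $S$ is $\BB$ or a stratum of $P$.

By Lemma~\ref{lem:det}(ii) and (iii), two $\delta$-regular functions at uniform distance at most $\delta$ give the same value of $e(\ell)$. Taking $\delta=R^{-a}$ with $a$
arbitrary proves (ii).

In (iii), the first set is always contained in the second. A point of the second set lies in a component of $\{f\geq\ell\}$ that reaches $\{|x|=R\}$. By
Theorem~\ref{thm:trunc}, with probability $1-O(R^{-\infty})$ all such components are unbounded.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:diff}}
\begin{proof}
By Lemma~\ref{lem:N} all the norms are bounded. So we may assume that $|u|$ is large in \eqref{eq:short}--\eqref{eq:covdiff}, and that $|v|$ is large in \eqref{eq:second}.
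We repeatedly use H\"older's inequality and the fact that $N_P$ has moments of order slightly above $r$.

\step1 \emph{Resampling $W_1$.}
Take $R=|u|/4$. Resampling $W_1|_{B_u}$ changes $f$ on $\BB$ by $O(R^{-\infty})$ in expected supremum norm. By Lemma~\ref{lem:loc},
$\PP(D_u'\xi_P\neq0)=O(R^{-\infty})$, and \eqref{eq:short} follows. Applying \eqref{eq:cov} under $\PP_1$, we also get
\begin{equation}\label{eq:covshort}
\|\Cov_1(\xi_P,\xi_{P'})\|_{r/2}\leq\sum_u\|D_u'\xi_P\|_r\|D_u'\xi_{P'}\|_r=O(\br w^{-\infty}).
\end{equation}

\step2 \emph{Averaging over the level.}
Put $G=\tilde f_1+f_2+\Theta$. Apply Lemma~\ref{lem:loc} to $f$ and to $\tilde f_1+f_2+\sigma Z_1$, using \eqref{eq:extract}. This gives
\begin{equation}\label{eq:approx}
\|\xi_P-e_G(\ell-\sigma Z_1)\|_r=O(R^{-\infty}).
\end{equation}
Thus $\|\E_1\xi_P-\E_1\Psi(G)\|_r=O(R^{-\infty})$, where, by Lemma~\ref{lem:det}(i),
\begin{equation}\label{eq:Psi}
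\Psi(G):=\int e_G(\ell-\sigma z)\varphi(z)\,dz=\sum_x\iota(x)\,\Phi\Bigl(\frac{T_G(x)-\ell}\sigma\Bigr).
\end{equation}
By Lemma~\ref{lem:det}(ii),
\begin{equation}\label{eq:Lip}
|\Psi(G)-\Psi(G')|\leq\sigma^{-1}\bigl(N_P(G)+N_P(G')\bigr)\|G-G'\|_\infty .
\end{equation}

Let $A_u=\|q_2*X_u\|_{C^2(\BB)}+\|q_2*X_u'\|_{C^2(\BB)}$. By (M3), the derivatives of $q_2*X_u$ of order at most two have standard deviation at most
$CR^\beta\br u^{-\beta}$ near $\BB$. By (M2), the third derivatives have bounded variance. On each unit cube we use the interpolation inequality
$\|g\|_{C^2}\leq C\|g\|_{W^{2,p}}^{1-d/p}\|g\|_{W^{3,p}}^{d/p}$ with $p$ large. It follows that, for all $\varepsilon>0$ and $p<\infty$,
\begin{equation}\label{eq:Au}
\|A_u\|_p\leq C_{p,\varepsilon}R^{\beta+d+1}\br u^{-\beta}\qquad\text{whenever }R\geq\br u^\varepsilon .
\end{equation}
Take $R=\br u^\varepsilon$. Then \eqref{eq:Lip} and \eqref{eq:Au} bound $\|D_u\E_1\xi_P\|_r$ by $CR^C\br u^{-\beta}+O(R^{-\infty})$. For small $\varepsilon$ this
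proves \eqref{eq:first}.

If $|w|>R/4$, then \eqref{eq:covdiff} follows from \eqref{eq:covshort}. Otherwise \eqref{eq:approx} applies to both $P$ and $P'$. Let $G^u$ be the resampled
version of $G$. Consider the product of the two approximants, averaged over $Z_1$. By Lemma~\ref{lem:det}(i) and (ii), resampling changes it by at most
\[
C\sigma^{-1}\bigl(N_P(G)+N_P(G^u)\bigr)\bigl(N_{P'}(G)+N_{P'}(G^u)\bigr)A_u .
\]
The product of their conditional means is handled by \eqref{eq:Lip}. So the left side of \eqref{eq:covdiff} is at most $CR^C\br u^{-\beta}$. Since $\br w\leq R$, this
proves \eqref{eq:covdiff}.

\step3 \emph{Two perturbations.}
For \eqref{eq:second}, take $R=\br v^\varepsilon$ and set
\[
a=R^{\beta+d+2}\br u^{-\beta},\qquad b=R^{\beta+d+2}\br v^{-\beta}.
\]
If $a\geq1/2$, then $\br u\leq R^C$, and for small $\varepsilon$ the claim follows from \eqref{eq:first} with a larger $\gamma$. So assume $a<1/2$.

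Let $G_{t,t'}$ be obtained from $G$ by the substitutions
\[
X_u\mapsto X_u\cos t+X_u'\sin t,\qquad X_v\mapsto X_v\cos t'+X_v'\sin t' .
\]
Each $G_{t,t'}$ has the law of $G$. Write $G_t=G_{t,0}$, with $0\leq t\leq\pi/2$. Let $\mathcal M_2$ be the event that $A_u\leq a$, $A_v\leq b$, and all the rotated
versions of $f_2$ have $C^3(\BB)$ norm at most $R/2$. Let $\mathcal M=\mathcal M_2\cap\{\|\tilde f_1\|_{C^3(\BB)}\leq R/2\}$. By \eqref{eq:Au} and Gaussian tails,
$\PP(\mathcal M^c)=O(R^{-\infty})$. Until the end of Step~5 we fix $W_2$ and its copies in $\mathcal M_2$. In particular $\|\partial_tG_t\|_{C^2(\BB)}\leq a$.

We now count the interior of $\BB$ as one more stratum. For each stratum $S$ of dimension $j<d$, fix an orthonormal basis of its normal space that contains
the edge directions of $P$ normal to $S$. Let $\mathcal D$ be the event that, for some stratum $S$ and some $x\in\bar S$, one of the following holds:
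\begin{align*}
|\nabla_SG_0(x)|+|\nabla_S^2G_0(x)e|&\leq R^3a&&\text{for a unit vector $e$ tangent to $S$};\\
|\nabla_SG_0(x)|+|\partial_eG_0(x)|&\leq R^3a&&\text{for a vector $e$ of the normal basis}.
\end{align*}
The first line involves $2j$ quantities and $2j-1$ parameters. The second involves $j+1$ quantities and $j$ parameters. Hence \eqref{eq:net} gives
\begin{equation}\label{eq:D}
\PP_1(\mathcal D\cap\mathcal M)\leq R^Ca .
\end{equation}

On $\mathcal M\setminus\mathcal D$, no critical point of $G_t$ degenerates or reaches the boundary of its stratum. So the critical points form finitely many
$C^1$ branches over $[0,\pi/2]$, and $\iota$ is constant along each branch on $P$. Moreover, a critical point $x\in S$ and a free critical point $y$ of $G_t$ satisfy
$|x-y|>a$, unless $\dim S=d$ and they belong to the same branch. Otherwise Taylor's formula would give the first line above when $\dim S=d$, and the second
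when $\dim S<d$.

\step4 \emph{Crossings of critical values.}
Let $\mathcal X$ be the event that
\[
\mathbf V(y,x,t)=\bigl(\nabla G_t(y),\ \nabla_SG_t(x),\ G_t(y)-G_t(x)\bigr)
\]
vanishes for some stratum $S$, some $t$, and some $x\in S$, $y\in\BB$ with $|x-y|>a$. We claim that
\begin{equation}\label{eq:X}
\PP_1(\mathcal X)\leq R^Ca\log(1/a).
\end{equation}
We bound the expected number of zeros by the Kac--Rice formula. By \eqref{eq:dom} we may replace $\tilde f_1$ by $f_1$. Pairs of critical points at a common level also govern the
covariance formula of \cite{BMR}, and the divided differences below are a standard device; see \cite{BMM,GS}.

Let $j=\dim S$, and let $\Pi$ be the orthogonal projection onto the tangent space of $S$. Write $y-x=\varrho e$ with $|e|=1$. Put $e^\perp=e-\Pi e$ and
$\vartheta=|e^\perp|$. Define
\[
Y_1=\nabla f_1(y),\qquad Y_2=\frac{\nabla f_1(y)-\nabla f_1(x)}\varrho,\qquad
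Y_3=\frac{f_1(y)-f_1(x)-\frac\varrho2(\partial_ef_1(x)+\partial_ef_1(y))}{\varrho^3}.
\]
As $\varrho\to0$, this vector tends to $(\nabla f_1,\nabla\partial_ef_1,-\partial_e^3f_1/12)$, which is nondegenerate. For $\varrho\geq1$, the values and gradients of
$f_1$ at $x$ and $y$ are uniformly nondegenerate. By compactness, the covariance matrix of $(Y_1,Y_2,Y_3)$ is at least $R^{-C}I$ for $0<\varrho\leq2R+2$.

By row operations of determinant $\pm1$, the random part of $\mathbf V$ becomes
\[
\bigl(Y_1,\ \varrho\,\Pi Y_2,\ \varrho^3Y_3-\tfrac12\varrho^2\,e^\perp\cdot Y_2\bigr).
\]
The rows of this linear map of $(Y_1,Y_2,Y_3)$ are orthogonal. Therefore
\begin{equation}\label{eq:detcov}
(\det\Cov_1\mathbf V)^{-1/2}\leq R^C\varrho^{-j-2}(\varrho+\vartheta)^{-1}.
\end{equation}

At a zero of $\mathbf V$, the last component has zero derivative in $x$ and $y$. So the Jacobian determinant is
\[
\det\nabla^2G_t(y)\cdot\det\nabla_S^2G_t(x)\cdot\bigl(\partial_tG_t(y)-\partial_tG_t(x)\bigr).
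\]
The last factor is at most $Ca\varrho$ in modulus. Let $M=1+\|G_t\|_{C^3(\BB)}$. Since $\Pi\nabla G_t$ vanishes at $x$ and $y$, we have
$|\Pi\nabla^2G_t(x)e|\leq CM\varrho$. Hence $|\nabla_S^2G_t(x)\Pi e|\leq CM(\varrho+\vartheta)$, and so
\[
|\det\nabla_S^2G_t(x)|\leq CM^d(\varrho+\vartheta)
\]
if $\vartheta\leq1/2$. If $\vartheta>1/2$, which includes the case $j=0$, the same bound is trivial. For $j<d$ we bound $|\det\nabla^2G_t(y)|$ by $CM^d$. For $j=d$, the
argument just given bounds it by $CM^d\varrho$.

By \eqref{eq:regress} and \eqref{eq:detcov}, the Kac--Rice integrand is at most $R^Ca\varrho^{-j-1}$ if $j<d$, and at most $R^Ca\varrho^{-d}$ if $j=d$. Since $\varrho\leq2R+2$, the
latter bound holds in every case. Integrating over $\varrho>a$ proves \eqref{eq:X}.

We also need a bound on the speed of the branches. Put
\[
\mathcal L=\int_0^{\pi/2}\sum_{S:\,\dim S\geq1}\ \sum_{x\in S:\,\nabla_SG_t(x)=0}\bigl\|(\nabla_S^2G_t(x))^{-1}\bigr\|\,dt .
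\]
An invertible $j\times j$ matrix $A$ satisfies $|\det A|\,\|A^{-1}\|\leq\|A\|^{j-1}$. So the weighted Kac--Rice formula and \eqref{eq:regress} give
\begin{equation}\label{eq:L}
\E_1\mathcal L\leq R^C .
\end{equation}

\step5 \emph{The derivative of $\Psi$.}
Work on $\mathcal M\setminus(\mathcal D\cup\mathcal X)$, and let $x_t$ be a branch on $P$. By Lemma~\ref{lem:det}(iii), $T_{G_t}(x_t)$ is the value of $G_t$ at $x_t$ or on a free branch. The
values on these branches are continuous in $t$, and those on distinct branches never coincide. Since $T_{G_t}(x_t)$ is continuous, there is a single branch $y_t=y_t(x)$ with
\[
T_{G_t}(x_t)=G_t(y_t),\qquad0\leq t\leq\pi/2 .
\]
This identity persists for $G_{t,t'}$ when $t'$ is small. The point $y_t$ is critical on the stratum in which it moves, so its motion does not contribute to
first derivatives of the critical value. With $p=q_2*X_v'$, formula \eqref{eq:Psi} gives
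\[
\partial_{t'}\Psi(G_{t,t'})\big|_{t'=0}=\sigma^{-1}\sum_x\iota(x)\,\varphi\Bigl(\frac{G_t(y_t)-\ell}\sigma\Bigr)\,p(y_t).
\]
We have $\|p\|_{C^1(\BB)}\leq b$ and $|\frac d{dt}G_t(y_t)|\leq a$. Vertices do not move, and on other strata $|\dot y_t|\leq Ca\|(\nabla_S^2G_t(y_t))^{-1}\|$. Thus each summand
changes between $t=0$ and $t=\pi/2$ by at most
\begin{equation}\label{eq:summand}
R^Cb\min\{1,\ a(1+\mathcal L)\}.
\end{equation}

\step6 \emph{Conclusion.}
Put $N=N_P(G_0)+N_P(G_{\pi/2})$ and
\[
\Upsilon=\one_{\mathcal M}\min\{1,\ a(1+\mathcal L)+\one_{\mathcal D\cup\mathcal X}\}.
\]
Since $\log(1/a)\leq R$ for large $|v|$, the bounds \eqref{eq:D}, \eqref{eq:X} and \eqref{eq:L} give $\E_1\Upsilon\leq R^Ca$. For $\delta=\pi/(2i)$, $i\in\mathbb N$, let
\[
\Delta_\delta=\Psi(G_{\pi/2,\delta})-\Psi(G_{\pi/2,0})-\Psi(G_{0,\delta})+\Psi(G_{0,0}).
\]
Almost surely $G_0$ and $G_{\pi/2}$ are Morse on $P$, so small $C^2$ perturbations do not change their numbers of critical points. Use \eqref{eq:summand} on
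$\mathcal M\setminus(\mathcal D\cup\mathcal X)$ and \eqref{eq:Lip} elsewhere. We find that almost surely
\[
\limsup_{\delta\to0}|\Delta_\delta|/\delta\leq\Xi:=R^CN\bigl(b\Upsilon+A_v\one_{\mathcal M^c}\bigr).
\]
By \eqref{eq:Lip} and Lemma~\ref{lem:N}, the family $\Delta_\delta/\delta$ is bounded in $L^{r'}$ for some $r'>r$. Hence $(|\Delta_\delta|/\delta-\Xi)_+\to0$ in $L^r$.

Now $D_uD_v\E_1\Psi(G)$ is a telescoping sum of $i$ terms. By rotation invariance of the pair $(X_v,X_v')$, each has the law of $\E_1\Delta_\delta$. Letting $i\to\infty$ gives
\[
\|D_uD_v\E_1\Psi(G)\|_r\leq\tfrac\pi2\|\E_1\Xi\|_r .
\]
Choose $m\in(r,m_\star)$ with $1-1/m\geq\theta$. As $0\leq\Upsilon\leq1$, H\"older's inequality gives
$\E_1[N\Upsilon]\leq(\E_1N^m)^{1/m}(\E_1\Upsilon)^{1-1/m}$. Therefore
\[
\|D_uD_v\E_1\xi_P\|_r\leq CR^Ca^\theta b+O(R^{-\infty})\leq C\br v^{C\varepsilon}\br u^{-\theta\beta}\br v^{-\beta}.
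\]
The constant in the exponent does not depend on $\varepsilon$. Taking $\varepsilon$ small proves \eqref{eq:second}.
\end{proof}

\section{Variances of the three functionals}\label{sec:var}
As in \cite[Section~5]{McA} and \cite[Section~6]{CLSX}, we obtain positivity from a Cameron--Martin shift that changes the mean. Here the shift is applied to $W_1$. Its tail
then decays rapidly, so no further condition on $\beta$ arises.

\subsection{Response to a shift}
By Lemma~\ref{lem:known}(iv) and (v), there is $\lambda>0$ with
\[
\Delta:=c_\star(\ell-\lambda)-c_\star(\ell)\neq0 .
\]
For $L\in\mathbb N$ and $y\in\Z^d$, put $\phi_y=\lambda\one_{y+\Lambda_L}/\int h$ and $\rho_y=h*\phi_y$. Then $0\leq\rho_y\leq\lambda$, and $\rho_y$ is bounded in $C^3$ uniformly in $L$. Let $H(F)$ be the
functional $\mu_\star(\Lambda_n)$ evaluated at $F$.

\begin{lemma}\label{lem:response}
As $L\to\infty$, uniformly over $n$ and $y$ with $y+\Lambda_L\subset\Lambda_n$,
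\[
\E H(f+\rho_y)-\E H(f)=(2L)^d\bigl(\Delta+o(1)\bigr).
\]
\end{lemma}

\begin{proof}
By absolute continuity, Lemma~\ref{lem:rep} also applies to $f+\rho_y$. By Lemma~\ref{lem:known}(iv), $c_\star(\ell-t)=\int\E\xi_P(f+t)\,\nu(dP)$ for $t\geq0$. There are
$O(L^{d-1/2})$ cubes $B_w$ within distance $\sqrt L$ of $y+\partial\Lambda_L$. By Lemma~\ref{lem:N}, each contributes $O(1)$. We treat the remaining cubes in two steps.

\step1 \emph{Interior cubes.}
We adapt \cite[Lemma~6.5]{CLSX}. Let $0\leq p_j\leq\lambda$ be deterministic, bounded in $C^3$, and convergent to $\lambda$ in $C^2_{\mathrm{loc}}$. Almost surely, for large $j$ the critical
points of $f+p_j$ on $P$ correspond to those of $f$, have the same weights, and converge to them. Let $x$ be a critical point of $f$ on $P$. Almost surely $f(x)+\lambda\neq\ell$.

If $x\notin\{f+\lambda\geq\ell\}_\infty$, then a neighbourhood of $x$ misses this closed set, and hence misses $\{f+p_j\geq\ell\}_\infty$. Suppose instead that
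$x\in\{f+\lambda\geq\ell\}_\infty$. The unbounded component is unique and $\ell-\lambda$ is a regular value of $f$. So a path in $\{f+\lambda>\ell\}$ joins $x$ to $\{f\geq\ell\}_\infty$. For large
$j$, a fixed neighbourhood of this path lies in $\{f+p_j\geq\ell\}_\infty$.

By \eqref{eq:morse}, $\xi_P(f+p_j)\to\xi_P(f+\lambda)$ almost surely. By Lemma~\ref{lem:N}, we may take expectations and integrate against $\nu$. Apply this to sequences of
translates of the $\rho_y$. It shows that each interior cube contributes $\Delta+o(1)$, uniformly.

\step2 \emph{Exterior cubes.}
Let $B_w$ be at distance $2R\geq\sqrt L$ from $y+\Lambda_L$. Translate so that $w=0$, and use the notation of Subsection~\ref{ss:local}, with $G=f+\Theta$ and $\rho=\rho_y$. We have
$\delta:=\sup_\BB\rho=O(R^{-\infty})$, uniformly in $L$. With probability $1-O(R^{-\infty})$, both $f$ and $f+\rho$ are $\delta$-regular and the identity in Lemma~\ref{lem:loc}(iii) holds. We claim that then
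\[
P\cap\{f+\rho\geq\ell\}_\infty=P\cap\{T_{G+\rho}\geq\ell\}.
\]
The left side is contained in the right side. Conversely, let $x$ maximise $f+\rho$ on a component of the right side. Then $x$ is critical on $P$. By Lemma~\ref{lem:det}(iii) and
$\delta$-regularity, $T_{G+\rho}(x)>\ell+\delta$. Thus $T_G(x)\geq\ell$, and so $x\in\{f\geq\ell\}_\infty\subset\{f+\rho\geq\ell\}_\infty$. This proves the claim.

On the same event, $\xi_P(f+\rho)=e_{G+\rho}(\ell)=e_G(\ell)=\xi_P(f)$. By Cauchy--Schwarz and Lemma~\ref{lem:N}, the cube contributes $O(R^{-\infty})$. The sum over all exterior cubes is $o(1)$.
\end{proof}

\subsection{Proofs of Lemma~\ref{lem:condvar} and Proposition~\ref{prop:var}}
\begin{proof}[Proof of Lemma~\ref{lem:condvar}]
The upper bound follows from \eqref{eq:covshort}. For the lower bound, fix $L$ so large that the difference in Lemma~\ref{lem:response} has modulus at least $1$. For large $n$, there are at
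least $cn^d$ points $y\in2L\Z^d$ with $y+\Lambda_L\subset\Lambda_n$. For these $y$, the variables
\[
\Gamma_y=\exp\bigl(W_1(\phi_y)-\tfrac12\|\phi_y\|_{L^2}^2\bigr)-1
\]
are centred, independent, identically distributed and independent of $W_2$. With $H=H(f)$, the Cameron--Martin formula gives
\[
\E[(H-\E_1H)\Gamma_y]=\E H(f+\rho_y)-\E H(f).
\]
By Bessel's inequality, $\E\Var_1H=\E(H-\E_1H)^2\geq cn^d/\E\Gamma_0^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:var}]
Let $P\subset B_0$, $P'\subset B_w$ and $d<\gamma<\beta$. By \eqref{eq:covshort}, \eqref{eq:cov} and \eqref{eq:first},
\[
|\Cov(\xi_P,\xi_{P'})|\leq|\E\Cov_1(\xi_P,\xi_{P'})|+|\Cov(\E_1\xi_P,\E_1\xi_{P'})|\leq C\br w^{-\gamma}.
\]
The covariances in Lemma~\ref{lem:rep} are thus summable, and only $O(n^{d-1})$ cubes meet $\partial\Lambda_n$. Hence
\[
\frac{\Var\mu_\star(\Lambda_n)}{(2n)^d}\longrightarrow\sum_{w\in\Z^d}\iint\Cov(\xi_P,\xi_{w+P'})\,\nu(dP)\,\nu(dP')<\infty .
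\]
The limit is positive by Lemma~\ref{lem:condvar}, because $\Var H\geq\E\Var_1H$.
\end{proof}

\end{document}
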